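# Polynomially many positive semiclassical states on a critical manifold for the fractional Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Chen proved that $\varepsilon^{2s}(-\Delta)^su+u+Vu=|u|^{p-1}u$ has at least as many solutions as the cup length of a non-degenerate compact critical manifold $M$ of $V$, provided $V\in C^3_b(\mathbb R^n)$ and $n>4-4s$. We show that if $d=\dim M\ge1$, there are at least $c\,\varepsilon^{-d(n+2s)/(n+2s+2)}$ positive solutions concentrating on $M$, whatever the topology and Morse index of $M$. For one-peak solutions we replace the cup length by the least number of critical points of a function on $M$. For $k$-peak solutions we obtain the category of the configuration space of $M$. There is no restriction on $n$ or $s$, and $V$ need only be $C^2$ near $M$. Near a set of local maxima we construct solutions with up to $c\,\varepsilon^{-n}$ peaks, which is the optimal order.

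## 1. Introduction

Let $n\ge1$, $0<s<1$ and $1<p<\frac{n+2s}{n-2s}$, with $1<p<\infty$ if $n\le 2s$. Put $m=n+2s$ and $\langle x\rangle=1+|x|$. We study
$$\varepsilon^{2s}(-\Delta)^su+u+V(x)u=|u|^{p-1}u,\qquad u\in H^s(\mathbb R^n).\tag{1.1}$$
Throughout, $V\in L^\infty(\mathbb R^n)$ and $\operatorname{ess\,inf}(1+V)>0$.

A *non-degenerate critical manifold* is a smooth compact connected submanifold $M$ without boundary such that $V$ is $C^2$ near $M$, and $\nabla V(y)=0$ and $\ker D^2V(y)=T_yM$ for all $y\in M$. Disconnected manifolds can be treated one component at a time.

Let $\operatorname{Crit}(M)$ be the least number of critical points of a $C^2$ function on $M$. Let $\operatorname{cat}$ be the Lusternik–Schnirelmann category and $l$ the real cup length, both normalized to equal $1$ for a point. Then $\operatorname{Crit}(M)\ge\operatorname{cat}(M)\ge l(M)$; see [6]. We write $\mathcal C_k(M)$ for the manifold of $k$-element subsets of $M$.

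We use the following result of Frank, Lenzmann and Silvestre [11, Proposition 3.1 and Theorem 3]. The equation $(-\Delta)^sU+U=U^p$ has a radial, strictly decreasing solution $U\in H^{2s+1}\cap C^\infty$ such that
$$c\langle x\rangle^{-m}\le U\le C\langle x\rangle^{-m},\qquad \ker_{L^2}\big((-\Delta)^s+1-pU^{p-1}\big)=\operatorname{span}\{\partial_1U,\dots,\partial_nU\}.\tag{1.2}$$
Set $U^{[\lambda]}(x)=\lambda^{1/(p-1)}U(\lambda^{1/(2s)}x)$.

### Previous results

Chen [3] obtained $l(M)$ solutions concentrating near $M$ when $0\le V\in C_b^3(\mathbb R^n)$ and $n>4-4s$. This extends a theorem of Ambrosetti, Malchiodi and Secchi [1] for $s=1$. To my knowledge it is still the best count for a general non-degenerate critical manifold. More is known in special situations.

* **Minima.** Figueiredo and Siciliano [10] bound the number of positive solutions below by the category of the set of global minima. Cingolani and Gallo [5] obtain a cup-length bound for sets of local minima. Both papers allow degenerate minima and more general nonlinearities. Chen and Gou [4] find any prescribed number of *sign-changing* solutions in a potential well.
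* **Maxima and stable critical points.** For $V\in C^{1,\alpha}$, Dávila, del Pino and Wei [8] construct peaks at stable critical points in every dimension. For each *fixed* $k$ they also find a $k$-peak solution near a set of local maxima.
* **Additional non-degeneracy.** Guo, Luo, Wang and Yang [12] place peaks on critical hypersurfaces for a mass-constrained problem, under further conditions at the concentration points. Deng, Feng, Guo and Xie [9] prove local uniqueness of multi-peak solutions at distinct non-degenerate critical points.

For $s=1$, Dancer, Lam and Yan [7] studied how the topology of a connected set of extrema produces solutions with a fixed number of peaks.

### New results

**Theorem 1.** *Let $M$ be a non-degenerate critical manifold of dimension $d$. Put $\lambda=1+V|_M$ and $r_\varepsilon=\varepsilon^{m/(m+2)}$. There are $c,C,\varepsilon_0>0$ with the following property. Call a positive solution $u\in H^{2s}\cap L^\infty$ of (1.1) a $k$-peak solution if there are $\xi_1,\dots,\xi_k$ with*
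$$\operatorname{dist}(\xi_i,M)\le Cr_\varepsilon,\qquad|\xi_i-\xi_j|\ge cr_\varepsilon\ \ (i\ne j),\qquad\Big\|u-\sum_{i=1}^kU^{[\lambda]}\Big(\frac{\cdot-\xi_i}\varepsilon\Big)\Big\|_\infty\le Cr_\varepsilon^2.\tag{1.3}$$
*Then the following hold for $0<\varepsilon<\varepsilon_0$.*

**(a)** *There are at least $\operatorname{Crit}(M)$ one-peak solutions.*

**(b)** *If $d\ge1$, there is a $k$-peak solution for every integer $k$ with*
$$1\le k\le c\,\varepsilon^{-\frac{d(n+2s)}{n+2s+2}},$$
*and these solutions are pairwise distinct.*

**(c)** *If $d\ge1$, $k\ge2$ is fixed and $\varepsilon$ is small depending on $k$, the number of $k$-peak solutions is at least*
$$\operatorname{cat}\mathcal C_k(M)\ \ge\ (d-1)\lfloor k/2\rfloor+1.$$

By (1.3) and the packing bound (3.1) below, all these solutions tend to zero uniformly outside any neighbourhood of $M$.

Part (a) contains the main theorem of [3], with weaker hypotheses, positivity, and a larger count. For an embedded $\mathbb{RP}^{2j}$ it gives $2j+1$ solutions, while $l(M)=1$. Part (b) is the main point. It replaces a constant lower bound by a negative power of $\varepsilon$, for minima, maxima and saddles alike.

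I do not claim that the exponent in (b) is optimal. At maxima one can do better, with no non-degeneracy assumption.

**Theorem 2.** *Let $\mathcal O$ be bounded and open, let $V$ be continuous on $\overline{\mathcal O}$, and suppose $V_*:=\max_{\overline{\mathcal O}}V>\max_{\partial\mathcal O}V$. Put $\lambda=1+V_*$. For every $\delta>0$ there are $c,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$ and $1\le k\le c\,\varepsilon^{-n}$, there are a positive solution $u$ of (1.1) and points $\xi_1,\dots,\xi_k\in\mathcal O$ with*
$$V(\xi_i)>V_*-\delta,\qquad|\xi_i-\xi_j|\ge\varepsilon/\delta\ \ (i\ne j),\qquad\Big\|u-\sum_{i=1}^kU^{[\lambda]}\Big(\frac{\cdot-\xi_i}\varepsilon\Big)\Big\|_\infty\le\delta .$$
*These solutions are pairwise distinct.*

This extends [8, Theorem 3] from fixed $k$ to the largest possible order, since $\mathcal O$ has room for only $O(\varepsilon^{-n})$ such points.

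### Method

We use a Lyapunov–Schmidt reduction in sup norms, as in [8], but with constants independent of $k$. Maximizing the reduced energy over configurations with a growing number of spikes, and comparing the energies of $k$ and $k-1$ spikes, are ideas from work on the local Neumann problem by Lin, Ni and Wei [14] and by Ao, Wei and Zeng [2].

Maximization alone fails when $M$ does not consist of maxima. The additional ingredient is a bound on the *Hessian* of the reduced energy that is uniform in $k$ (Proposition 4.1). After rescaling, peaks at mutual distance at least $L$ contribute $O(L^{-m-2})$ to this Hessian, while $V$ contributes $\varepsilon^2$ in the directions normal to $M$. When the latter dominates, a classical saddle-point reduction removes all the normal variables. What remains is a system of repelling points on $M$.

**Normalization.** Replacing $(\varepsilon,\,1+V,\,u)$ by $(\lambda^{-1/(2s)}\varepsilon,\ (1+V)/\lambda,\ \lambda^{-1/(p-1)}u)$, we assume $\lambda=1$. Put
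$$\mathcal A=(-\Delta)^s+1,\qquad f(t)=t_+^p,\qquad F(t)=\frac{t_+^{p+1}}{p+1},\qquad P(x)=V(\varepsilon x).$$
After the change of variables $x\mapsto\varepsilon x$, we seek positive solutions of
$$\mathcal E(u):=\mathcal Au+Pu-f(u)=0 .$$
The corresponding energy is $J(u)=\frac12\int u(\mathcal A+P)u-\int F(u)$.

## 2. Preliminaries

Let $K_\nu$ be the kernel of $((-\Delta)^s+\nu)^{-1}$ for $\nu>0$, and let $K=K_1$. Let $Y=L^1\cap L^\infty$, and let $X=K*Y\subset Y\cap H^{2s}$ with norm $\|\mathcal A\psi\|_Y$. Since $K\in L^1$, any family in $X$ with $\|\mathcal A\psi\|_\infty$ bounded is uniformly equicontinuous.

**Lemma 2.1.** *We have $K_\nu>0$, $\int K_\nu=1/\nu$, and*
$$|D^lK_\nu(x)|\le C_\nu|x|^{-m-l}\quad(l=0,1,2),\qquad K_\nu*\langle\cdot\rangle^{-\gamma}\le C_\nu\langle\cdot\rangle^{-\gamma}\quad(0\le\gamma\le m).\tag{2.1}$$
*If $b\in L^\infty$ and $b\ge\nu$, then $(-\Delta)^s+b:X\to Y$ is an isomorphism. The solution of $((-\Delta)^s+b)\psi=g$ satisfies $|\psi|\le K_\nu*|g|$, and $\psi>0$ if $0\le g\not\equiv0$.*

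*Proof.* Let $\mathcal G>0$ be the kernel of $(1-\Delta)^{-1}$. It satisfies $|D^l\mathcal G(x)|\le C|x|^{-n-l}e^{-|x|/2}$. Kato's resolvent formula [13] gives
$$K_\nu(x)=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{\tau^s}{\tau^{2s}+2\nu\tau^s\cos\pi s+\nu^2}\ \tau^{n/2-1}\mathcal G(\sqrt\tau\,x)\,d\tau .$$
The denominator is at least $\nu^2\sin^2\pi s$. Hence $K_\nu>0$ and
$$|D^lK_\nu(x)|\le C|x|^{-n-l}\int_0^\infty\tau^{s-1}e^{-\sqrt\tau|x|/2}\,d\tau=C'|x|^{-m-l}.$$
The integral of $K_\nu$ is the value of its symbol at $0$.

For the convolution bound, let $|x|\ge1$ and split $\int K_\nu(x-y)\langle y\rangle^{-\gamma}dy$ at $|y|=|x|/2$. The outer part is at most $C\langle x\rangle^{-\gamma}$. The inner part is at most $C|x|^{-m}\langle x\rangle^{m-\gamma}\int\langle y\rangle^{-m}dy$.

Finally, let $\bar b=\|b\|_\infty$ and $Rg=K_{\bar b}*g$. The unique solution is the Neumann series $\psi=\sum_{j\ge0}(R(\bar b-b))^jRg$. Every term preserves positivity, and the series is dominated by $\sum_j(\bar b-\nu)^jR^{j+1}|g|=K_\nu*|g|$. ∎

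**Lemma 2.2.** *$|D^lU|\le C\langle x\rangle^{-l}U$ for $l=1,2$.*

*Proof.* Assume the bound for orders less than $l$. Recall that $U=K*U^p$.

We first show that $D^lU$ is bounded. Let $w$ be a derivative of $U$ of order $l-1$, and let $w_h$ be its difference quotient with step $0<|h|\le1$. The same difference quotient of the corresponding derivative of $U^p$ is bounded by $CU^{p-1}|w_h|+C$. Choose $R$ with $CU^{p-1}\le\frac12$ outside $B_R(0)$. Then
$$\|w_h\|_\infty\le\tfrac12\|w_h\|_\infty+C\sup_{B_R(0)}|w_h|+C.$$
Since $U$ is smooth, this bounds $w_h$ uniformly in $h$.

Now suppose $|D^lU|\le C\langle x\rangle^{-\gamma}$ for some $\gamma\geq0$, and let $R=|x|\ge1$. Take a cutoff $\chi$ at scale $R$, supported in $B_{R/2}(x)$ and equal to $1$ on $B_{R/4}(x)$. Then
$$|D^lU(x)|\le|K*D^l(\chi U^p)(x)|+|(D^lK)*((1-\chi)U^p)(x)|\le CR^{-\gamma-m(p-1)}+CR^{-m-l}.$$
Starting from $\gamma=0$, finitely many iterations give $\gamma=m+l$. Now use (1.2). ∎

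Let $\sigma=\min\{1,p-1\}$. On bounded sets, $f$ is Lipschitz and $f'$ is $\sigma$-Hölder. In particular, $u\mapsto f(u)$ is $C^1$ from $Y$ to $Y$.

If $t>0$ and $|v|\le Rt$, homogeneity and Taylor's formula at $t=1$ give
$$|f(t+v)-f(t)-f'(t)v|+t|f'(t+v)-f'(t)-f''(t)v|+|v|\,|f'(t+v)-f'(t)|\le C_R\,t^{p-2}v^2.\tag{2.2}$$
For $t,v$ in a bounded set we also have
$$t\,|f'(t+v)-f'(t)|\le C|v|\qquad(t>0),\tag{2.3}$$
$$|F(t+v)-F(t)-F(v)-f(t)v-f(v)t|\le C|tv|\min\{|t|,|v|\}^\sigma.\tag{2.4}$$
For (2.3), use (2.2) if $|v|\le t$, and the boundedness of $f'$ otherwise. For (2.4), assume by symmetry that $|v|\le|t|$. The left side is then at most $C(|t|^{p-1}v^2+|t||v|^p)$.

## 3. A reduction uniform in the number of peaks

In Sections 3 and 4, $P$ is any measurable function with $\kappa\le1+P\le1/\kappa$, where $\kappa>0$ is fixed. Let $\Lambda\ge1$, let $L$ be large, and put
$$\eta=\Lambda L^{-m}.$$
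Let $\Omega$ be an open set such that $|P|\le\eta$ on the $L$-neighbourhood of $\Omega$. Define
$$\mathcal Q_k=\{q\in\Omega^k:\ |q_i-q_j|>L\text{ for }i\ne j\}.$$

**Convention.** Constants $c,C$, and those implicit in $O(\cdot)$, depend only on $n,s,p,\kappa$. *They do not depend on $k$ or $\Lambda$.* The symbol $o(\cdot)$ refers to $L\to\infty$ with $\Lambda$ fixed, uniformly in $P,\Omega,k,q$. All statements are for $L\ge L_0(\Lambda)$. Thus $o(\eta)=o(L^{-m})$, and $\eta\le1/L$ because $m>1$.

For $q\in\mathcal Q_k$ put $U_i=U(\cdot-q_i)$, $S=\sum_iU_i$ and $S_i=S-U_i$. The balls $B_{L/2}(q_j)$ are disjoint, so counting points in dyadic annuli gives
$$\sum_{j:\,|x-q_j|\ge r}|x-q_j|^{-m}\le CL^{-n}r^{-2s}\qquad(r\ge L/2).\tag{3.1}$$
In particular, $S_i(x)\le CL^{-m}$ if $q_i$ is a centre nearest to $x$. Hence $S\le C$ everywhere, and $S\le CL^{-m}$ outside $\bigcup_j B_L(q_j)$. Together with (1.2), this gives
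$$|PS|\le C\eta,\qquad\|PU_i\|_1=o(1),\qquad U_iU_j\le\frac{C(U_i+U_j)}{|q_i-q_j|^{m}}\ \ (i\neq j),\qquad\int S_iU_i\le CL^{-m}.\tag{3.2}$$
Since $m>n$, we also have
$$\int_{|x|\le L}\langle x\rangle^{-l}\,dx=o(L^{m-l})\qquad(0\le l<m).\tag{3.3}$$

Define the weight $\omega(x)=\max\{1/L,\ \max_j\langle x-q_j\rangle^{-1}\}$. Lemma 2.2 gives $|\nabla U_j|\le C\omega U_j$. We claim that
$$K_{\kappa/2}*\omega\le C\omega,\qquad\int_{|x-q_i|\ge L/4}\omega\,U_i=o(1/L).\tag{3.4}$$
Indeed, $\omega\le1/L+\sum_j\vartheta(\cdot-q_j)$, where $\vartheta=\langle x\rangle^{-1}\mathbf 1_{|x|\le L}$. By (3.3), $\|\vartheta\|_1=o(L^{m-1})$.

For the first bound at a point $x$, there are boundedly many $j$ with $|x-q_j|\le2L$, and each contributes at most $C\omega(x)$ by (2.1). The remaining $j$ contribute at most $C\|\vartheta\|_1\sum|x-q_j|^{-m}\le C/L$. For the second bound, the integral is at most
$$L^{-1}\int_{|x|\ge L/4}U+C\|\vartheta\|_1\sum_j(L+|q_i-q_j|)^{-m}=o(1/L).$$

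Fix a radial $\zeta\in C_c^\infty(B_1(0))$ such that $Z=\zeta\nabla U$ satisfies $\int Z\otimes\nabla U=\mathrm{Id}$. By parity, $\int UZ=0$. Put $Z_j=Z(\cdot-q_j)$. For $e\in(\mathbb R^n)^k$ write $|e|_\infty=\max_j|e_j|$ and $|e|_1=\sum_j|e_j|$.

**Lemma 3.1.** *There is $\delta_0>0$ such that the following holds whenever $\|b-f'(S)\|_\infty\le\delta_0$. For $g\in Y$ and $e\in(\mathbb R^n)^k$, the problem*
$$(\mathcal A+P-b)\psi=g+\sum_j\alpha_j\cdot Z_j,\qquad\int\psi Z_j=e_j\quad(1\le j\le k)$$
*has a unique solution $(\psi,\alpha)\in X\times(\mathbb R^n)^k$. Moreover:*

1. $\|\psi\|_\infty+|\alpha|_\infty\le C(\|g\|_\infty+|e|_\infty)$;
2. $\|\psi\|_1\le C(\|g\|_1+|e|_1)$;
3. $\|\psi/\omega\|_\infty\le C(\|g/\omega\|_\infty+|e|_\infty)$.

*Proof.* Take $\delta_0\le\kappa/4$. Fix $R_0\ge1$ so that, for large $L$, we have $b\le\kappa/2$ outside $\mathcal B=\bigcup_jB_{R_0}(q_j)$. Lemma 2.1 applies to $\mathcal A+P-b\mathbf 1_{\mathcal B^c}$, so every solution satisfies
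$$|\psi|\le K_{\kappa/2}*\Big(|g|+C\big(\sup_{\mathcal B}|\psi|+|\alpha|_\infty\big)\mathbf 1_{\mathcal B}\Big).\tag{3.5}$$
Multiplication by $b\mathbf 1_{\mathcal B}$ is compact from $X$ to $Y$. The problem is therefore Fredholm of index zero, and existence and uniqueness follow from estimate 1.

*Estimate 1.* We show that it holds once $1/L$, $\eta$ and $\|b-f'(S)\|_\infty$ are small enough. Otherwise there is a sequence of problems, with arbitrary $k$ and $P$, along which these three quantities tend to $0$, while $\|\psi\|_\infty+|\alpha|_\infty=1$ and $\|g\|_\infty+|e|_\infty\to0$.

Test the equation with $\nabla U_i$ and use $\mathcal A\nabla U_i=f'(U_i)\nabla U_i$:
$$\alpha_i=\int(f'(U_i)-b+P)\,\psi\,\nabla U_i-\int g\nabla U_i+O(L^{-m}).$$
The function $f'(U_i)-b+P$ is bounded. For each fixed $R$ it tends to $0$ uniformly on $B_R(q_i)$, uniformly in $i$. Hence $|\alpha|_\infty\to0$.

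By (3.5), we can then choose $i$ with $\sup_{B_{R_0}(q_i)}|\psi|\ge c$. By equicontinuity, a subsequence of $\psi(\cdot+q_i)$ converges locally uniformly to a bounded function $\psi_\infty\not\equiv0$ with
$$\psi_\infty=K*(f'(U)\psi_\infty),\qquad\int\psi_\infty Z=0.$$
Iterating (2.1) gives $|\psi_\infty|\le C\langle x\rangle^{-m}$, so $\psi_\infty\in H^{2s}$. By (1.2) and the choice of $Z$, we get $\psi_\infty=0$, a contradiction.

*Estimate 2.* Let $(\psi^*,\alpha^*)$ solve the problem with data $g^*=\mathbf 1_{B_R(0)}\operatorname{sign}\psi$ and $e^*=0$. By symmetry of the operator and estimate 1,
$$\int_{B_R(0)}|\psi|=\int\psi^*g-\sum_j\alpha_j^*\cdot e_j\le C(\|g\|_1+|e|_1).$$
Let $R\to\infty$.

*Estimate 3.* This follows from (3.5), estimate 1, (3.4) and $c\mathbf 1_{\mathcal B}\le\omega\le1$. ∎

From now on, a dot denotes the derivative with respect to $q$ in an arbitrary direction $h$ with $|h|_\infty\le1$.

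**Proposition 3.2.** *For $q\in\mathcal Q_k$ there are $u=u_q=S+\phi\in X$ and $\alpha\in(\mathbb R^n)^k$, of class $C^1$ in $q$, such that*
$$\mathcal E(u)=\sum_j\alpha_j\cdot Z_j,\qquad\int uZ_j=0\quad(1\le j\le k).\tag{3.6}$$
*The function $u_q$ is unchanged by permutations of the $q_j$. With $W=f(u)-\sum_jf(U_j)$, we have*
$$|\phi|+|\mathcal A\phi|+|W|+|\alpha|_\infty+|\dot\alpha|_\infty\le C\eta,\qquad|\dot\phi|+|\dot W|\le C\eta\,\omega.\tag{3.7}$$

*Proof.* Separating off a nearest centre shows that $|f(S)-\sum_jf(U_j)|\le CL^{-m}$. Hence $\|\mathcal E(S)\|_\infty\le C\eta$. Also $\int SZ_j=\int S_jZ_j=O(L^{-m})$.

Given $\phi\in Y$ with $\|\phi\|_\infty\le\delta_1$, let $\psi$ be the solution in Lemma 3.1 with
$$b=f'(S),\qquad g=-\mathcal E(S)+f(S+\phi)-f(S)-f'(S)\phi,\qquad e_j=-\int SZ_j .$$
The function $g$ is pointwise Lipschitz in $\phi$ with constant $C\delta_1^\sigma$. Fix $\delta_1$ small. By estimates 1 and 2, the map $\phi\mapsto\psi$ preserves this closed subset of $Y$ and is a contraction on it. Its unique fixed point solves (3.6), is permutation invariant, and satisfies $\|\phi\|_\infty+|\alpha|_\infty\le C\eta$.

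It follows that $|W|\le C\eta$. The bound for $\mathcal A\phi$ comes from
$$\mathcal A\phi+Pu-W=\sum_j\alpha_j\cdot Z_j.\tag{3.8}$$
The implicit function theorem, Lemma 3.1 with $b=f'(u)$, and uniqueness of the fixed point give $C^1$ dependence on $q$.

Write $\dot W=f'(u)\dot\phi+W_1$, where $W_1=\sum_j(f'(u)-f'(U_j))\dot U_j$. If $q_i$ is nearest to $x$, then $|u-U_i|\le C\eta$ at $x$, and (2.3) gives
$$|W_1|\le C\omega\big(U_i|f'(u)-f'(U_i)|+S_i\big)\le C\eta\omega .$$
Differentiate (3.8) and the constraints $\int(S_j+\phi)Z_j=0$:
$$(\mathcal A+P-f'(u))\dot\phi=\Big(W_1-P\dot S+\sum_j\alpha_j\cdot\dot Z_j\Big)+\sum_j\dot\alpha_j\cdot Z_j,\qquad\int\dot\phi Z_j=O(\eta).$$
The expression in large parentheses is $O(\eta\omega)$ by (3.2). Estimates 1 and 3 now give the remaining bounds. ∎

Define $\Phi_k(q)=J(u_q)$ and $\Phi_0=0$. Write $\nabla_i=\nabla_{q_i}$.

**Lemma 3.3.** *The function $\Phi_k$ is $C^2$, and*
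$$\nabla_i\Phi_k=-\alpha_i+\int(S_i+\phi)\,\nabla(\alpha_i\cdot Z_i).\tag{3.9}$$
*If $\nabla\Phi_k(q)=0$, then $\mathcal E(u_q)=0$ and $u_q>0$. Moreover, $u_q$ determines the set $\{q_1,\dots,q_k\}$, and in particular it determines $k$.*

*Proof.* By (3.6) and the differentiated constraints,
$$\dot\Phi_k=\sum_j\alpha_j\cdot\int Z_j\dot u=-\sum_j\alpha_j\cdot\int u\dot Z_j.$$
Thus $\nabla_i\Phi_k=\int u\nabla(\alpha_i\cdot Z_i)$, and integrating the $U_i$ term by parts gives (3.9). The right side of (3.9) is $C^1$ and equals $-\alpha_i+O(\eta|\alpha_i|)$. At a critical point, therefore, $\alpha=0$. Then $(\mathcal A+P)u=f(u)$ is nonnegative and nonzero, so $u>0$ by Lemma 2.1.

Suppose $u_q=u_{\tilde q}=u$, where $\tilde q\in\mathcal Q_{\tilde k}$. Fix $j$ and let $q_i$ be nearest to $\tilde q_j$. Then
$$U(0)-C\eta\le u(\tilde q_j)\le U(\tilde q_j-q_i)+C\eta,$$
so $|\tilde q_j-q_i|=o(1)$. The map $z\mapsto\int u\,Z(\cdot-z)$ vanishes at both points, and its derivative is $\mathrm{Id}+o(1)$ on the segment joining them. Hence $\tilde q_j=q_i$. Exchanging $q$ and $\tilde q$ completes the proof. ∎

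## 4. Two estimates for the reduced energy

Put
$$\Gamma(z)=\frac12\int P(x)U(x-z)^2dx,\qquad I(z)=\int U(x)^pU(x-z)\,dx,\qquad E_0=\Big(\frac12-\frac1{p+1}\Big)\int U^{p+1}.$$
By (1.2), $c|z|^{-m}\le I(z)\le C|z|^{-m}$ for $|z|\ge1$.

**Proposition 4.1.** *Write $\nabla_i\Phi_k(q)=\nabla\Gamma(q_i)+R_i(q)$. Then $|R_i|\le CL^{-m-1}$. If $n\ge2$, then also $|\dot R_i|\le CL^{-m-2}$.*

*Proof.* Call a quantity *negligible* if it obeys the bounds claimed for $R_i$. We always have $m>1$, and $m>2$ if $n\ge2$. So a quantity that is $O(\eta^2)$ together with its derivative is negligible.

By (3.7) and (3.9), $\nabla_i\Phi_k+\alpha_i$ is negligible. So is
$$\int\mathcal E(u)\nabla U_i-\alpha_i=\sum_{j\ne i}\int(\alpha_j\cdot Z_j)\nabla U_i .$$
Put $v=u-U_i=S_i+\phi$ and $Q=f(u)-f(U_i)-f'(U_i)v$. Using $\mathcal A\nabla U_i=f'(U_i)\nabla U_i$ and $\int U_i^p\nabla U_i=0$, we obtain
$$-\int\mathcal E(u)\nabla U_i=\nabla\Gamma(q_i)+\int(Q-Pv)\nabla U_i .$$
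It remains to show that the last integral is negligible.

Take $\chi\in C_c^\infty(B_{1/2}(0))$ equal to $1$ on $B_{1/4}(0)$. Split $\nabla U_i=T^{\rm in}+T^{\rm out}$, where $T^{\rm in}=\chi((x-q_i)/L)\nabla U_i$. Let $\rho=\langle x-q_i\rangle$.

*Inner part.* On $B_{L/2}(q_i)$ we have $\omega=1/\rho$ and
$$|P|+|v|\le C\eta,\qquad|\dot v|\le C\eta/\rho,\qquad|T^{\rm in}|\le CU_i/\rho,\qquad|\dot T^{\rm in}|\le CU_i/\rho^2 .$$
Hence $\int PvT^{\rm in}$ and its derivative are $O(\eta^2)$.

On this ball we also have $|v|\le C\Lambda U_i$, so (2.2) applies. Since
$$\dot Q=[f'(u)-f'(U_i)]\dot v+[f'(u)-f'(U_i)-f''(U_i)v]\dot U_i,$$
it gives $|Q|\le C_\Lambda\eta^2/U_i$ and $|\dot Q|\le C_\Lambda\eta^2/(\rho U_i)$, where $C_\Lambda$ may depend on $\Lambda$. Therefore $\int QT^{\rm in}$ and its derivative are bounded by
$$C_\Lambda\eta^2\int_{|x|\le L}\langle x\rangle^{-l}dx,$$
with $l=1$ and $l=2$ respectively. By (3.3), this is $o(L^{-m-l})$ when $l<m$. So the inner part is negligible.

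*Outer part.* The function $T^{\rm out}$ vanishes on $B_{L/4}(q_i)$ and satisfies $|T^{\rm out}|\le CU_i/L$ and $|\nabla T^{\rm out}|\le CU_i/L^2$. Decompose
$$Q-Pv=G+\sum_{j\ne i}\big[f(U_j)-f'(U_i)U_j\big]-PS_i,\qquad G=W-(f'(U_i)+P)\phi .$$
We treat the three terms in turn.

First, (3.7) and $|\nabla f'(U_i)|\le C/\rho$ give $|G|\le C\eta$ and $|\dot G|\le C\eta\omega$. By (3.4) and $\omega\ge1/L$, the integral $\int GT^{\rm out}$ is $o(\eta/L)$, and its derivative is $o(\eta/L^2)$.

Second, the integral $\int[f(U_j)-f'(U_i)U_j]T^{\rm out}$ is $O(L^{-1}\int U_iU_j)$. It depends only on $q_i-q_j$, so its derivative is controlled by its gradient in $q_i$. That gradient falls only on $T^{\rm out}$ and $f'(U_i)T^{\rm out}$, and is therefore $O(L^{-2}\int U_iU_j)$. By (3.2), the sum over $j\ne i$ is negligible.

Third, $|P||\nabla U_j|\le CU_j/L$ everywhere. On $B_L(q_j)$ this holds because $|P|\le\eta\le1/L$, and elsewhere it follows from Lemma 2.2. Hence $\int PS_iT^{\rm out}$ is $O(L^{-1}\int S_iU_i)$, and its derivative is $O(L^{-2}\int S_iU_i)$. By (3.2), it too is negligible. ∎

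**Proposition 4.2.** *For $q=(q',q_k)\in\mathcal Q_k$,*
$$\Phi_k(q)=\Phi_{k-1}(q')+E_0+\Gamma(q_k)-\sum_{j<k}I(q_k-q_j)+o(L^{-m}).$$

*Proof.* Let $u=u_q$ and $w=u_{q'}$, with $w=0$ if $k=1$. Since $|w|\le S_k+C\eta$, we have
$$\min\{|w|,U_k\}\le C\eta,\qquad\int|w|U_k\le C\eta.\tag{4.1}$$

*Step 1: the energy of $w+U_k$.* Using $\mathcal AU_k=f(U_k)$, (2.4) and (4.1),
$$J(w+U_k)=J(w)+E_0+\Gamma(q_k)+\int PwU_k-\int f(w)U_k+O(\eta^{1+\sigma}).$$
By (3.2),
$$\int|Pw|U_k\le C\eta\|PU_k\|_1+C\sum_{j<k}\frac{\|PU_k\|_1+\|PU_j\|_1}{|q_k-q_j|^m}=o(\eta).$$
The function $f(w)-\sum_{j<k}f(U_j)$ is $O(\eta)$ everywhere by (3.7), and it is $O(\eta^p)$ on $B_{L/2}(q_k)$. Hence
$$\int f(w)U_k=\sum_{j<k}I(q_k-q_j)+o(\eta).$$

*Step 2: the correction.* Let $\psi=u-w-U_k=\phi_q-\phi_{q'}$. By (3.7), $|\psi|+|\mathcal A\psi|\le C\eta$. Thus $\|\mathcal E(u-\theta\psi)\|_\infty\le C\eta$ for $0\le\theta\le1$, and
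$$|J(u)-J(w+U_k)|\le C\eta\|\psi\|_1 .$$
It suffices to prove $\|\psi\|_1=o(1)$.

We have $\mathcal E(w+U_k)=\mathcal E(w)+g$, where $g=PU_k+f(w)+f(U_k)-f(w+U_k)$. Since $f$ is locally Lipschitz, (4.1) gives
$$\|g\|_1\le\|PU_k\|_1+C\int\min\{\eta,U\}=o(1).$$
Put $b=\int_0^1f'(u-\theta\psi)\,d\theta$, so that $\|b-f'(S)\|_\infty=o(1)$. By (3.6) for $u$ and for $w$, the function $(\mathcal A+P-b)\psi+g$ is a linear combination of the components of the $Z_j$.

Let $e_j=\int\psi Z_j$. Then $e_j=-\int U_kZ_j$ for $j<k$, and $e_k=-\int wZ_k$. By (3.1), $|e|_1\le C\eta$. Estimate 2 of Lemma 3.1 now gives $\|\psi\|_1=o(1)$. ∎

## 5. Proof of Theorem 1

By our normalization, $V=0$ on $M$. Constants may now depend on $V$ and $M$. Let $a\ge1$ be a parameter, to be fixed in §5.2. Until then, constants are independent of $a$. Define $L$ by
$$\varepsilon^2=aL^{-m-2}.$$
As $\varepsilon\to0$, we have $L\to\infty$ and $\varepsilon L=a^{1/(m+2)}r_\varepsilon\to0$.

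Put $M_\varepsilon=\varepsilon^{-1}M$, $P=V(\varepsilon\,\cdot)$ and $\Omega=\{x:\operatorname{dist}(x,M_\varepsilon)<2L\}$. Since $|V|\le C\operatorname{dist}(\cdot,M)^2$, we have $|P|\le C\varepsilon^2L^2=CaL^{-m}$ on the $L$-neighbourhood of $\Omega$. So Sections 3 and 4 apply with $\Lambda=Ca$.

Once $a$ is fixed, every critical point $q$ of $\Phi_k$ gives a solution $u_q(\cdot/\varepsilon)$ of (1.1) satisfying (1.3) with $\xi_i=\varepsilon q_i$. By Lemma 3.3, it suffices to count these critical points up to permutation.

### 5.1. The potential term

Let $\beta=\frac12\int U^2$. For $y\in M_\varepsilon$ put $H_y=\beta D^2V(\varepsilon y)$.

**Lemma 5.1.** *Uniformly for $y\in M_\varepsilon$ and $t\in\mathbb R^n$ with $|t|\le L$,*
$$D_t^l\Big[\Gamma(y+t)-\tfrac12\varepsilon^2H_yt\cdot t\Big]=o(L^{-m-l})\qquad(l=0,1,2).$$

*Proof.* Write $V=V_1+V_2$, where $V_1\in C_c^2$, and $V_2$ is bounded and vanishes near $M$. Split $\Gamma=\Gamma_1+\Gamma_2$ accordingly. Putting the derivatives on $U^2$ gives
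$$|D^l\Gamma_2(y+t)|\le C\int_{|x|\ge c/\varepsilon}|x|^{-2m-l}dx\le C\varepsilon^{m+l}=o(L^{-m-l}).$$
Putting them on $V_1$ gives
$$D^l\Gamma_1(y+t)=\tfrac12\varepsilon^l\int(D^lV_1)(\varepsilon(y+t+x))\,U(x)^2dx .$$
Since $D^2V_1$ is bounded and uniformly continuous, $D^2\Gamma_1(y+t)=\varepsilon^2H_y+o(\varepsilon^2)$. This proves the case $l=2$.

For $l=0,1$ we have $|D^lV_1(\varepsilon y+\varepsilon x)|\le C\min\{1,\varepsilon|x|\}^{2-l}$. Hence
$$|D^l\Gamma_1(y)|\le C\varepsilon^2L^{2-l}\int_{|x|\le L}\Big(\frac{|x|}L\Big)^{2-l}U^2+C\varepsilon^l\int_{|x|>L}U^2=o(L^{-m-l}),$$
where the first integral tends to $0$ by dominated convergence. Taylor's formula in $t$ completes the proof. ∎

### 5.2. Eliminating the normal variables

Let $\mathcal N_y$ be the normal space of $M_\varepsilon$ at $y$, and let $\Pi_y$ be the orthogonal projection onto it. The matrix $H_y$ preserves $\mathcal N_y$. Its eigenvalues there have modulus at least some $\mu>0$ independent of $y$ and $\varepsilon$. For $t\in\mathcal N_y$, let $t^\pm$ be the components of $t$ in the positive and negative spectral subspaces. Define
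$$\mathcal Y_k=\{y\in M_\varepsilon^k:|y_i-y_j|>3L\text{ for }i\ne j\},\qquad\mathcal T_y=\Big\{t\in\prod_i\mathcal N_{y_i}:|t_i^\pm|\le L/2\text{ for all }i\Big\}.$$
If $y\in\mathcal Y_k$ and $t\in\mathcal T_y$, then $q=y+t\in\mathcal Q_k$, and $\frac13\le|q_i-q_j|/|y_i-y_j|\le\frac53$.

Let $H=\operatorname{diag}(H_{y_i})$ and $\Pi=\operatorname{diag}(\Pi_{y_i})$. By Proposition 4.1 and Lemma 5.1, for $\varepsilon$ small depending on $a$,
$$|\nabla\Phi_k(y+t)-\varepsilon^2Ht|_\infty\le C_0L^{-m-1}=\frac{C_0}a\,\varepsilon^2L,\tag{5.1}$$
$$\|D^2\Phi_k(y+t)-\varepsilon^2H\|\le C_0L^{-m-2}=\frac{C_0}a\,\varepsilon^2\qquad(n\ge2).\tag{5.2}$$
Here $C_0$ is independent of $a$ and $k$, and $\|\cdot\|$ is the operator norm for $|\cdot|_\infty$. The matrix in (5.2) is symmetric, so its Euclidean operator norm equals its spectral radius. Hence (5.2) holds in the Euclidean operator norm too.

**We now fix $a=\max\{1,4C_0/\mu\}$.**

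If $n=1$, then $M_\varepsilon$ is a single point $y$. By (5.1), $\Phi_1'$ has opposite signs at $y\pm L/2$, which proves the theorem in this case. From now on $n\ge2$.

Consider the map
$$t\mapsto t-\varepsilon^{-2}H^{-1}\Pi\nabla\Phi_k(y+t)$$
on the convex set $\mathcal T_y$, where $H$ is inverted on the normal spaces. By (5.1), its values have $|\cdot|_\infty\le L/4$. By (5.2), its Lipschitz constant is at most $1/4$. So there is a unique $\tau(y)\in\mathcal T_y$ with
$$\Pi\nabla\Phi_k(y+\tau(y))=0,$$
and $|\tau(y)|_\infty\le L/4$. The map $\tau$ is $C^1$ by the implicit function theorem, and it commutes with permutations. Set
$$\Psi_k(y)=\Phi_k(y+\tau(y)),\qquad\Psi_0=0.$$

**Lemma 5.2.** *The function $\Psi_k$ is symmetric and $C^2$ on $\mathcal Y_k$. If $y$ is a critical point of $\Psi_k$, then $y+\tau(y)$ is a critical point of $\Phi_k$. There are $c_1,C_1>0$ such that, uniformly in $k$ and $y=(y',y_k)\in\mathcal Y_k$,*
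$$-C_1\sum_{j<k}|y_k-y_j|^{-m}-o(L^{-m})\ \le\ \Psi_k(y)-\Psi_{k-1}(y')-E_0\ \le\ -c_1\sum_{j<k}|y_k-y_j|^{-m}+o(L^{-m}).\tag{5.3}$$

*Proof.* At $y+\tau(y)$, each $\nabla_i\Phi_k$ is tangent to $M_\varepsilon$ at $y_i$. Differentiating $\tau_i=\Pi_{y_i}\tau_i$ therefore gives
$$d\Psi_k(y)h=\sum_i\nabla_i\Phi_k\cdot\big(h_i+(d\Pi_{y_i}h_i)\tau_i\big).$$
The right side is $C^1$ in $y$, so $\Psi_k$ is $C^2$. Since $|d\Pi_{y_i}|\le C\varepsilon$, the choice $h_i=\nabla_i\Phi_k$ gives $d\Psi_k(y)h\ge(1-C\varepsilon L)|\nabla\Phi_k|^2$. This proves the assertion about critical points.

By (5.2), the function $t\mapsto\Phi_k(y+t)$ on $\mathcal T_y$ is convex in $t^+$ and concave in $t^-$. Its critical point $\tau(y)$ is thus a saddle point, and
$$\Psi_k(y)=\min_{t^+}\max_{t^-}\Phi_k(y+t).$$
By Proposition 4.2 and Lemma 5.1, for every $t=(t',t_k)\in\mathcal T_y$ the quantity
$$\Phi_k(y+t)-\Big[\Phi_{k-1}(y'+t')+\tfrac12\varepsilon^2H_{y_k}t_k\cdot t_k\Big]-E_0$$
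lies between the two outer expressions in (5.3), which do not depend on $t$.

In the bracket, the variables $t'$ and $t_k$ are separated, and the min–max of the quadratic term is $0$. So the min–max of the bracket is $\Psi_{k-1}(y')$. Taking the min–max in these inequalities proves (5.3). ∎

For small $\varepsilon$, the point $y_i$ is the unique nearest point of $M_\varepsilon$ to $y_i+\tau_i(y)$. By Lemma 3.3, critical points of the functions $\Psi_k$ that differ as sets therefore give different solutions.

### 5.3. Proof of (a)

The function $\Psi_1$ is $C^2$ on $M_\varepsilon$, which is diffeomorphic to $M$. So it has at least $\operatorname{Crit}(M)$ critical points. ∎

### 5.4. Proof of (b)

Let $0<\theta\le1/4$. We have $\operatorname{vol}_d(M\cap B_r(x))\le Cr^d$ for all $x$ and $r$. Suppose that
$$Ck(\varepsilon L/\theta)^d<\operatorname{vol}_d(M).\tag{5.4}$$
Then, given fewer than $k$ points of $M_\varepsilon$, some $z\in M_\varepsilon$ is at distance at least $L/\theta$ from all of them. In particular, the compact set
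$$\{y\in M_\varepsilon^k:|y_i-y_j|\ge4L\text{ for }i\ne j\}\subset\mathcal Y_k$$
is nonempty. Let $y$ maximize $\Psi_k$ on it.

Suppose that one of the constraints is an equality. After relabelling, $|y_k-y_1|=4L$. Then (5.3) gives
$$\Psi_k(y)\le\Psi_{k-1}(y')+E_0-c_14^{-m}L^{-m}+o(L^{-m}).$$
Choose $z$ as above for the points of $y'$. By (5.3) and (3.1),
$$\Psi_k(y',z)\ge\Psi_{k-1}(y')+E_0-C\theta^{2s}L^{-m}-o(L^{-m}).$$
Fix $\theta$ with $C\theta^{2s}<\frac12c_14^{-m}$. For $\varepsilon$ small, independently of $k$, these two inequalities contradict maximality.

Hence $y$ is an interior maximum, and so a critical point. Since $\varepsilon L$ is a fixed multiple of $r_\varepsilon$, condition (5.4) holds for all $k\le c\,r_\varepsilon^{-d}$. ∎

### 5.5. Proof of (c)

Fix $k\ge2$ and let $\Sigma(y)=\sum_{i<j}|y_i-y_j|^{-m}$.

*Step 1: $\mathcal C_k(M)$ deformation retracts onto a compact set $\mathcal K_0$.* The sublevel sets of $\Sigma$ in $\mathcal C_k(M)$ are compact. By the gradient flow, it suffices to show that the critical values of $\Sigma$ are bounded.

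Otherwise there is a sequence of critical points whose least distance $r=|y_1-y_2|$ tends to $0$. Pass to a subsequence along which $y_1\to y_*$, and $(y_i-y_1)/r$ converges to some $z_i$ for $i$ in a set $\mathcal I\supset\{1,2\}$ and tends to infinity for the other $i$. The $z_i$ are distinct points of $T_{y_*}M$.

Multiply the critical point equations by $r^{m+1}$ and pass to the limit. This shows that $(z_i)_{i\in\mathcal I}$ is a critical point of $\sum_{i<j,\ i,j\in\mathcal I}|z_i-z_j|^{-m}$ on $(T_{y_*}M)^{\mathcal I}$. That function is positive and homogeneous of degree $-m$, so Euler's identity gives a contradiction.

*Step 2: counting critical points.* Summing (5.3) gives
$$-C_1\Sigma-o(L^{-m})\le\Psi_k-kE_0\le-c_1\Sigma+o(L^{-m}).$$
Regard $\Psi_k$ as a function on $\mathcal W=\mathcal Y_k/\mathfrak S_k$, an open subset of $\mathcal C_k(M_\varepsilon)$. Let
$$\mathcal K=\{y\in\mathcal W:\Psi_k(y)\ge kE_0-\tfrac12c_1(4L)^{-m}\}.$$
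For small $\varepsilon$, all mutual distances in $\mathcal K$ exceed $4L$, so $\mathcal K$ is compact. On $\varepsilon^{-1}\mathcal K_0$ we have $\Sigma\le C_k\varepsilon^m=o(L^{-m})$, so $\varepsilon^{-1}\mathcal K_0\subset\mathcal K$.

By the Lusternik–Schnirelmann theorem [6], the number of critical points in the compact superlevel set $\mathcal K$ is at least
$$\operatorname{cat}_{\mathcal W}(\mathcal K)\ge\operatorname{cat}_{\mathcal C_k(M)}(\mathcal K_0)=\operatorname{cat}\mathcal C_k(M).$$

*Step 3: the lower bound for the category.* The bound is trivial for $d=1$, so let $d\ge2$ and $j=\lfloor k/2\rfloor$. The ordered configuration space $\widetilde{\mathcal C}$ is connected. Let $\mathfrak G\cong(\mathbb Z/2)^j$ be generated by the transpositions $(1\,2),\dots,(2j-1\ \,2j)$. Then $\widetilde{\mathcal C}/\mathfrak G$ is a connected covering of $\mathcal C_k(M)$, so its category is at most $\operatorname{cat}\mathcal C_k(M)$ [6].

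Place antipodal pairs on small spheres in $j$ disjoint coordinate balls, with one further fixed point if $k$ is odd. This defines a $\mathfrak G$-equivariant map $(S^{d-1})^j\to\widetilde{\mathcal C}$. The $\mathfrak G$-covering determines classes $x_1,\dots,x_j\in H^1(\widetilde{\mathcal C}/\mathfrak G;\mathbb Z/2)$, which pull back to the standard generators on $(\mathbb{RP}^{d-1})^j$. Hence $\prod_i x_i^{d-1}\ne0$, and the category is at least $(d-1)j+1$. ∎

## 6. Proof of Theorem 2

By our normalization, $V_*=0$. We choose a small $\theta\in(0,\frac12]$, then a large $L$, and then a small $\varepsilon$. For $r>0$ put
$$\mathcal O_r=\{x\in\mathcal O:V(x)>-rL^{-m}\}.$$
Take $L$ so large that $\max_{\partial\mathcal O}V<-3L^{-m}$. Then $\overline{\mathcal O_2}$ is a compact subset of the open set $\mathcal O_3$. For small $\varepsilon$, Sections 3 and 4 therefore apply with $\Omega=\varepsilon^{-1}\mathcal O_2$ and $\Lambda=3$.

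As $\varepsilon\to0$, we have $\Gamma(z)-\beta V(\varepsilon z)\to0$ uniformly on $\Omega$, where $\beta=\frac12\int U^2$. By Proposition 4.2, for $L$ large and then $\varepsilon$ small, all $k$ and all $q\in\mathcal Q_k$ satisfy
$$\Big|\Phi_k(q)-\Phi_{k-1}(q')-E_0-\beta V(\varepsilon q_k)+\sum_{j<k}I(q_k-q_j)\Big|\le\theta L^{-m}.\tag{6.1}$$

Suppose that $k|B_1(0)|(\varepsilon L/\theta)^n<|\mathcal O_\theta|$. This holds for $k\le c\,\varepsilon^{-n}$, with $c$ depending on $\theta$ and $L$. Given fewer than $k$ points, some $z\in\varepsilon^{-1}\mathcal O_\theta$ is then at distance at least $L/\theta$ from all of them. Hence the compact set
$$\{q:\ \varepsilon q_i\in\mathcal O,\ \ V(\varepsilon q_i)\ge-L^{-m},\ \ |q_i-q_j|\ge2L\ (i\neq j)\}\subset\mathcal Q_k$$
is nonempty. Let $q$ maximize $\Phi_k$ on it.

Suppose that one of the constraints is an equality. After relabelling, it involves $q_k$. Since $V\le0$ on $\mathcal O$ and $I>0$, estimate (6.1) gives
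$$\Phi_k(q)\le\Phi_{k-1}(q')+E_0-(c_2-\theta)L^{-m},$$
where $c_2>0$ depends only on $n,s,p$. Choosing $z$ as above for the points of $q'$, we get from (6.1) and (3.1) that
$$\Phi_k(q',z)\ge\Phi_{k-1}(q')+E_0-(\beta\theta+C\theta^{2s}+\theta)L^{-m}.$$
For $\theta$ small, independently of $L$, $\varepsilon$ and $k$, this contradicts maximality.

Thus $q$ is a critical point of $\Phi_k$. By Lemma 3.3, $u_q(\cdot/\varepsilon)$ is a positive solution of (1.1), and different values of $k$ give different solutions. If $L$ is also large in terms of $\delta$, the stated estimates hold with $\xi_i=\varepsilon q_i$, by the constraints and (3.7). ∎
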